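# Coherent BCQQ: Batch-Constraint Quantum Q-Learning with an Optimal Number of Buffer Reads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Batch-constraint quantum Q-learning (BCQQ) has been observed to learn from fewer recorded transitions than comparable neural networks, but it comes with no guarantee. We determine what a quantum computer can save in batch reinforcement learning on finite discounted environments. Let $S$ and $A$ count the states and actions, let $H$ be the effective horizon, and let $C$ be the single-policy concentrability. In the worst case, every learner needs $\Omega(SCH^3/\varepsilon^2)$ stored transitions to find an $\varepsilon$-optimal policy. A learner that reads them classically, as BCQQ does, needs as many reads. We propose an algorithm that re-uploads the buffer in superposition. With a buffer of near-optimal size, it uses

$$\tilde O\Big(\min\{SCH^2,\ S\sqrt{AC}\,H^{3/2}\}/\varepsilon\Big)$$

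reads for $\varepsilon\le1$, and the first bound holds for every $\varepsilon\le H$. We prove a lower bound that matches in all five parameters up to logarithmic factors.

## I. Introduction

Many applications of reinforcement learning (RL) do not allow an agent to experiment. The agent then learns from a buffer of transitions that someone else recorded. It has no control over which states and actions appear, and the important ones may be rare. Batch RL therefore consumes large amounts of data.

Periyasamy et al. [1] asked whether quantum computers can reduce this consumption. Their algorithm BCQQ uses variational quantum circuits (VQCs) with cyclic data re-uploading as function approximators. It solved CartPole from 100 random transitions, where their neural baselines failed. This evidence concerns one environment and particular baselines. It leaves open whether a quantum algorithm can outperform the best classical one, whose worst-case cost on finite environments is $\tilde\Theta(SCH^3/\varepsilon^2)$ [2].

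We answer this question by separating two resources: the transitions *stored* in the buffer and the *reads* made during training. There are two contributions. The first is *coherent BCQQ*, which reads the buffer in superposition and provably beats the classical minimax bound. With two actions, the reads per state fall from $CH^3/\varepsilon^2$ to the square root of that number. The second is a lower bound for all quantum algorithms, which shows that neither resource can be reduced further. Table I summarizes the results.

| Access to the buffer | Stored transitions | Reads |
|---|---|---|
| Classical reads [2] (the access used in [1]) | $SCH^3/\varepsilon^2$ | $SCH^3/\varepsilon^2$ |
| Coherent reads (this work) | $SCH^3/\varepsilon^2$ | $\min\{SCH^2,\ S\sqrt{AC}H^{3/2}\}/\varepsilon$ |

*Table I. Optimal worst-case costs up to logarithms, for $\varepsilon\le H/128$. The last entry is attained if $\varepsilon\le1$ or $A\ge CH$.*

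## II. Theoretical Background

### A. Markov Decision Processes and Batch Data

We consider a Markov decision process (MDP) with discount factor $\gamma\in[1/2,1)$, horizon $H=1/(1-\gamma)$ and initial distribution $\rho$. A pair $x=(s,a)$ has a deterministic reward $r(x)\in[0,1]$ and a successor distribution $P_x$. For a function $f$ on states, $P_xf$ and $\sigma_x(f)$ denote its mean and standard deviation under $P_x$. Note that $\sigma_x$ is a seminorm.

Let $V^\pi$ be the value function of a policy $\pi$. Fix a deterministic optimal policy $\pi^*$, with value $V^*$ and occupancy $d^*(s)=(1-\gamma)\sum_t\gamma^t\Pr(s_t=s)$, where $s_0\sim\rho$. A policy is *$\varepsilon$-optimal* if $\rho V^*-\rho V^\pi\le\varepsilon$.

The buffer $B=(B_1,\dots,B_n)$ consists of independent transitions $(s,a,r,s')$ with $(s,a)\sim\mu$ and $s'\sim P_{s,a}$. As in [2], [3], only the optimal policy has to be covered:

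$$d^*(s)\le C\,\mu^*(s),\qquad\text{where }\mu^*(s)=\mu(s,\pi^*(s)).\tag{1}$$

The learner knows $S,A,\gamma,C$, but neither $P$ nor $\mu$. The notation $\tilde O$ hides powers of $\log(SACH/(\varepsilon\delta))$, where $\delta$ is the failure probability.

### B. Classical vs. Coherent Reads

A *read* is one application of

$$O_B|j,y\rangle=|j,y\oplus B_j\rangle .$$

A learner with $t$ reads is a circuit $U_tO_BU_{t-1}\cdots O_BU_0$ followed by a measurement. It is thus a data re-uploading circuit whose encoding layer uploads the whole buffer.

A read is *classical* if the index $j$ is measured first. Sampling mini-batches and feeding them to a VQC uses only classical reads, whatever the encoding and optimizer.

### C. Estimation Tools

We use three known results. A *block* is a fixed range of buffer positions.

**Fact 1** (multivariate mean estimation [4], [5]). Let $X\in\mathbb R^d$ be a known function of a uniformly random entry of a block. For $t\ge1$, one can estimate $\mathbb EX$ to within $\sqrt{\mathbb E\|X\|_2^2}/t$ in every coordinate, with probability $1-\delta$, using $t\cdot\mathrm{polylog}(t,d,1/\delta)$ reads.

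**Fact 2** (repeated Grover search [6]). If at most $t\ge1$ entries of a block of length $b$ have a given property, all of them can be retrieved, with probability $1-\delta$, using $O(\sqrt{bt}\log(b/\delta))$ reads.

**Fact 3** (Bernstein's inequality and [7, Thm. 10]). There is a constant $c_1$ with the following property. Let $N,\ell\ge1$, let $f$ be a fixed function with values in $[0,R]$, and let $\hat P$ be the empirical distribution of at least $c_1\ell N$ independent draws from $P$. With probability at least $1-4e^{-\ell}$,

$$|\hat Pf-Pf|\le\frac18\Big(\frac{\sigma(f)}{\sqrt N}+\frac RN\Big),\qquad|\hat\sigma(f)-\sigma(f)|\le\frac R{8\sqrt N}.$$

## III. Related Work

### A. Quantum Reinforcement Learning

The offline quantum methods in [1], [8], [9] are variational and were evaluated empirically. The closest provable speedups assume a quantum *generative model*, in which the learner chooses the pair $(s,a)$. There, Wang et al. [10] and Doriguello [11] obtain $\tilde O(\min\{SAH^{3/2},S\sqrt AH^{5/2}\}/\varepsilon)$ queries. A buffer offers no such choice. Emulating one query at $x$ by amplitude amplification takes about $\mu(x)^{-1/2}$ reads, and some pairs may be absent altogether. We are not aware of an earlier quantum upper or lower bound under (1).

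### B. Batch Reinforcement Learning

Rashidinejad et al. [3] analyzed pessimistic value iteration under (1), and Li et al. [2] settled its classical complexity. Batch-constraint Q-learning [12] discards actions that are unlikely in the buffer. Like Liu et al. [13], we threshold the joint frequency of a pair.

Our upper bound also uses these classical ideas:

- variance reduction with monotone updates [14], [15];
- truncated increments [16];
- a monotone Bernstein penalty [17];
- leave-one-out decoupling [2], [18];
- total-variance bounds [19].

### C. Quantum Lower Bounds

Our lower bound is an averaged form of the adversary method [20], which Belovs [21] applied to lists of independent samples. It hides the optimal action in a *deficit* of transitions. This idea is related to the surjectivity bound of Beame and Machmouchi [22].

## IV. Coherent BCQQ

A classical sample can be reused in each of the roughly $H$ steps of value iteration. A quantum mean estimate serves a single value function, so repeating it in each step would cost a factor $H$. We therefore work in logarithmically many rounds. Each round makes one accurate quantum backup of the current value function, for all pairs at once. A small classical model then propagates the correction over the whole horizon.

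### A. Parameters

For a sufficiently large absolute constant $c_0$, set

$$\lambda=c_0\log_2^4\frac{2H}\varepsilon,\qquad\alpha=\frac\varepsilon{\lambda H},\qquad J=2\Big\lceil\log_2\frac1\alpha\Big\rceil,\qquad n_0=\frac{SCH}{\alpha^2}.$$

Then $\lambda\ge J^4$. There are two schedules. Each specifies a read budget $T$, a sample quota $N(u)$ for pairs of frequency about $u$, and a step limit $R_k$ for round $k$.

| Schedule | $T$ | $N(u)$ | $R_k$ |
|---|---|---|---|
| I, for $\varepsilon\le H$ | $\alpha n_0$ | $Tu$ | $H$ |
| II, for $\varepsilon\le1$ | $\sqrt{SAn_0}$ | $\sqrt{n_0u}$ | $\max\{2^{1-k}H,\sqrt H\}$ |

Put $w(u)=N(u)/(Tu)$. This equals $1$ in schedule I and $(SAu)^{-1/2}$ in schedule II. In both schedules,

$$N(u)\ge1\ \Longrightarrow\ N(u)\le n_0u.\tag{2}$$

Moreover, if a probability vector $p$ satisfies $p(x)\le2u_x$ on some set of pairs, then on that set

$$\sum_xp(x)\,w(u_x)^2\le2.\tag{3}$$

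Below, $c$ denotes sufficiently large absolute constants and $\ell=c\log(SAn_0/\delta)$. Each subroutine uses fresh blocks and stops when its read budget is spent. We invoke $O(SAn_0J)$ events, each failing with probability $O(e^{-\ell})$ given the earlier steps. They hold together with probability at least $1-\delta$, and all lemmas are stated on this event.

### B. Batch Constraint

**Lemma 1.** With $\tilde O(T)$ reads from $\tilde O(n_0)$ entries, one finds a set $\mathcal K$ of pairs and numbers $u_x\in\{1,\frac12,\frac14,\dots\}$ such that

$$u_x/4\le\mu(x)\le u_x\quad\text{and}\quad N_x:=N(u_x)\ge1\qquad(x\in\mathcal K).$$

The set $\mathcal K$ contains every pair with $N(\mu(x))\ge1$.

*Proof.* Take a block of length $\lceil c\ell n_0\rceil$ with empirical pair distribution $\mu_B$. Bernstein's inequality gives $|\mu_B(x)-\mu(x)|\le\max\{\mu(x),1/n_0\}/16$ for all $x$.

Initially all pairs are active. Process $u=1,\frac12,\dots$ while $N(u)\ge1$, maintaining $\mu(x)\le u$ for active pairs. By (2), $u\ge1/n_0$. Hence there are $O(\log n_0)$ steps, and $|\mu_B-\mu|\le u/16$ on active pairs.

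Apply Fact 1 to the indicators of the active pairs, multiplied by $w(u)$. By (3), $\tilde O(T)$ reads give accuracy $1/(16T)$. This determines $\mu_B(x)$ to within $u/(16N(u))$, and so $\mu(x)$ to within $u/8$.

If the estimate exceeds $3u/8$, move $x$ to $\mathcal K$ with $u_x=u$. Otherwise $\mu(x)\le u/2$, and $x$ stays active. Pairs still active at the end satisfy $N(\mu(x))<1$. ∎

The admissible actions in state $s$ are $\tilde{\mathcal A}(s)=\{a:(s,a)\in\mathcal K\}$.

### C. Collecting a Small Classical Model

**Lemma 2.** With $\tilde O(T)$ reads from $\tilde O(n_0)$ entries, one obtains, for every $x\in\mathcal K$, the reward $r(x)$ and $\lceil c_1\ell N_x\rceil$ draws from $P_x$. All draws are independent.

*Proof.* For each value $u$ taken by the $u_x$, use a block of length $b=\lceil c\ell N(u)/u\rceil=O(\ell Tw(u))$. By Chernoff's bound, each pair with $u_x=u$ occurs between $b\mu(x)/2\ge\lceil c_1\ell N_x\rceil$ and $2b\mu(x)$ times. By (3), these pairs occupy at most $4b/w(u)^2$ entries. Fact 2 retrieves all of them with $\tilde O(b/w(u))=\tilde O(T)$ reads.

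Keep the first $\lceil c_1\ell N_x\rceil$ occurrences of each pair. Their positions depend only on the $(s,a)$ fields, so their successors are independent with the required distributions. ∎

### D. Coherent Bellman Backup

Define $\xi_x=1/N_x+1/\sqrt{n_0u_x}$. By (2), $\xi_x\le2/\sqrt{N_x}$.

**Lemma 3.** Let $V$ be a given function with values in $[0,H]$. With $\tilde O(T)$ reads from $\tilde O(n_0)$ entries, one obtains numbers $q(x)$ such that

$$0\le P_xV-q(x)\le3\Big(\sigma_x(V)+\frac H{\sqrt{N_x}}\Big)\xi_x\qquad(x\in\mathcal K).\tag{4}$$

*Proof.* Draw pilot samples with Lemma 2. Let $m_x$ be the pilot mean of $V$, and let $v_x=\hat\sigma_x(V)+H/\sqrt{N_x}$. Fact 3 gives

$$\frac78\le\frac{v_x}{\sigma_x(V)+H/\sqrt{N_x}}\le\frac98,\qquad|m_x-P_xV|\le\frac{v_x}7.$$

Take a fresh block of length $\lceil c\ell n_0\rceil$, with empirical quantities $\mu_B$, $P^B_x$ and $\sigma^B_x$. On $\mathcal K$, Chernoff's bound gives $\mu/2\le\mu_B\le2\mu$. Condition on the $(s,a)$ fields and apply Fact 3 with $n_0u_x\ge N_x$ in place of $N$. This yields

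$$|P^B_xV-P_xV|\le\frac{v_x}{7\sqrt{n_0u_x}},\qquad\sigma^B_x(V)\le v_x.$$

Thus $f_x=(V-m_x)/v_x$ has mean $y_x=P^B_xf_x\in[-\frac27,\frac27]$, and $P_x^Bf_x^2\le2$.

Define a vector $X$ with two coordinates for each $x\in\mathcal K$. On an entry with pair $x$ and successor $s'$, these two coordinates are $w(u_x)\,(1,f_x(s'))$, and all others vanish. By (3), $\mathbb E\|X\|_2^2\le6$. Fact 1 with accuracy $1/(64T)$ therefore estimates both $\mu_B(x)$ and $\mu_B(x)y_x$ to within

$$\frac{u_x}{64N_x}\le\frac{\mu_B(x)}{8N_x}.$$

The ratio $\tilde y_x$ of these estimates satisfies $|\tilde y_x-y_x|\le1/N_x$. Hence $m_x+v_x\tilde y_x$ is within $v_x\xi_x$ of $P_xV$. Set $q(x)=m_x+v_x\tilde y_x-v_x\xi_x$. ∎

### E. Training Algorithm

Given samples from Lemma 2 and a function $f$ with values in $[0,R]$, define

$$L_x(f)=\hat P_xf-\max\Big\{\frac{\hat\sigma_x(f)}{\sqrt{N_x}},\frac R{N_x}\Big\}.\tag{5}$$

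Where the first term attains the maximum, $\hat\sigma_x(f)\sqrt{N_x}\ge R$. The partial derivatives of that branch are then

$$\hat P_x(s')\Big(1-\frac{f(s')-\hat P_xf}{\hat\sigma_x(f)\sqrt{N_x}}\Big)\ge0.$$

On the other branch they are $\hat P_x(s')$. In both cases they sum to one. So $L_x$ is monotone and 1-Lipschitz in the supremum norm on $[0,R]^S$.

> **Algorithm 1: Coherent BCQQ**
>
> 1. Compute $\mathcal K$ by Lemma 1. Set $V_0=0$ and choose any policy $\pi_0$.
> 2. For $k=1,\dots,J$:
>    - Obtain $q_k$ from Lemma 3 with $V=V_{k-1}$.
>    - Obtain fresh samples from Lemma 2, and form $L_x$ with $R=R_k$.
>    - Put $Q_k(x;\Delta)=r(x)+\gamma q_k(x)+\gamma L_x(\Delta)$ and solve
>    $$\Delta_k(s)=\operatorname{clip}_{[0,R_k]}\Big(\max_{a\in\tilde{\mathcal A}(s)}Q_k(s,a;\Delta_k)-V_{k-1}(s)\Big).\tag{6}$$
>    - Set $V_k=V_{k-1}+\Delta_k$. If $\Delta_k(s)>0$, let $\pi_k(s)$ be a maximizer in (6). Otherwise keep $\pi_{k-1}(s)$.
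> 3. Return $\pi_J$.

An empty maximum is $-\infty$. The right side of (6) is a $\gamma$-contraction of $[0,R_k]^S$. Its fixed point is therefore unique, and computing it needs no reads.

## V. Results and Discussion

### A. Performance Guarantee

**Theorem 1.** Assume (1) and let $0<\varepsilon\le H$. From a buffer of $\tilde O(SCH^3/\varepsilon^2)$ transitions, Algorithm 1 returns an $\varepsilon$-optimal policy with probability at least $1-\delta$. It makes

- $\tilde O(SCH^2/\varepsilon)$ reads with schedule I;
- $\tilde O(S\sqrt{AC}\,H^{3/2}/\varepsilon)$ reads with schedule II, if $\varepsilon\le1$.

The resource bounds follow from Lemmas 1–3. We prove the accuracy in five steps.

#### 1) A stopped comparison policy

Let $h(s)=\mathbb E\big[\sum_t\gamma^t/(n_0\mu^*(s_t))\mid s_0=s\big]\in(0,\infty]$, where the trajectory follows $\pi^*$. By (1),

$$\rho h\le SCH/n_0=\alpha^2.\tag{7}$$

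In schedule I, call $s$ *good* if $T\mu^*(s)\ge1$. In schedule II, call $s$ good if $h(s)\le\alpha$. The other states are *bad*. In both schedules a good state has $N(\mu^*(s))\ge1$, so $(s,\pi^*(s))\in\mathcal K$.

Let $\tau$ be the first time at which $\pi^*$, started from $\rho$, visits a bad state. Then $\mathbb E\gamma^\tau\le\alpha$. In schedule I this holds because $\mathbb E\gamma^\tau\le H\sum_{s\text{ bad}}d^*(s)\le SCH/T=\alpha$. In schedule II it follows from (7) and $\rho h\ge\mathbb E[\gamma^\tau h(s_\tau)]\ge\alpha\,\mathbb E\gamma^\tau$.

From now on we regard $r$, $N$, $u$, $\xi$ and $\sigma(f)$ as functions of a good state $s$, evaluated at $(s,\pi^*(s))$. Expressions built from them are set to zero on bad states. Let $\bar P$ have row $P_{s,\pi^*(s)}$ at good states and a zero row at bad states. Define

$$G=(I-\gamma\bar P)^{-1},\qquad\bar V=Gr,\qquad W_k=(\bar V-V_k)_+.$$

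The matrix $G$ is nonnegative, with $G\mathbf 1\le H$ and $G\mathbf 1_{\rm bad}\le1$. Furthermore,

$$\rho V^*-\rho\bar V=\mathbb E[\gamma^\tau V^*(s_\tau)]\le H\alpha.\tag{8}$$

Since $\Delta_k\ge0$, we also have $W_{k-1}-W_k=\min\{\Delta_k,W_{k-1}\}$.

#### 2) Confidence bounds and pessimism

**Lemma 4.** For each round $k$, each $x\in\mathcal K$ and each $f\in\{\Delta_k,\,W_{k-1}-W_k\}$,

$$0\le P_xf-L_x(f)\le2\Big(\frac{\sigma_x(f)}{\sqrt{N_x}}+\frac{R_k}{N_x}\Big).\tag{9}$$

Moreover, $0\le V_k\le V^{\pi_k}\le H$.

*Proof.* We use induction on $k$, and condition on the earlier rounds and on $q_k$. Fix $x=(s,a)$ and write $N=N_x$, $R=R_k$.

For $v\in[0,R]$, let $\Delta^{s,v}$ solve (6) with the equation at $s$ replaced by $\Delta(s)=v$. This vector is independent of the samples defining $L_x$. By contraction, it is 1-Lipschitz in $v$ and equals $\Delta_k$ at $v=\Delta_k(s)$.

Apply Fact 3 to $\Delta^{s,v}$ and to $\min\{\Delta^{s,v},W_{k-1}\}$, for all $v$ in a grid of spacing at most $R/(32N)$. Each $f$ in the lemma is uniformly within $R/(32N)$ of one of these functions. Therefore

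$$|\hat P_xf-P_xf|\le\frac14\Big(\frac{\sigma_x(f)}{\sqrt N}+\frac RN\Big),\qquad|\hat\sigma_x(f)-\sigma_x(f)|\le\frac R{4\sqrt N}.$$

It follows that the maximum in (5) lies between $|\hat P_xf-P_xf|$ and $\sigma_x(f)/\sqrt N+R/N$. This proves (9).

Next we show that $V_k(s)\le r(x)+\gamma P_xV_k$ for $x=(s,\pi_k(s))$. This is clear for $k=0$. If $\Delta_k(s)=0$, it follows from the previous round and $V_k\ge V_{k-1}$. Otherwise $V_k(s)\le Q_k(x;\Delta_k)\le r(x)+\gamma P_xV_k$ by (4) and (9). Iterating the inequality gives $V_k\le V^{\pi_k}$. ∎

#### 3) Total variance

**Lemma 5.** If $0\le W\le R$ and $W\le\beta+\gamma\bar PW$ with $\beta\ge0$, then $G\sigma^2(W)\le4R\,G\beta$.

*Proof.* The hypotheses give $W^2-(\gamma\bar PW)^2\le2R\beta$. Hence

$$\gamma\sigma^2(W)\le\gamma\bar PW^2-(\gamma\bar PW)^2\le2R\beta-(I-\gamma\bar P)W^2.$$

Apply $G$ and use $\gamma\ge1/2$. ∎

For a distribution $\nu$ on states, put

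$$\phi_\nu=\nu G\frac1N,\qquad\chi_\nu=\nu G\frac1{n_0u}.$$

**Lemma 6.** If $J^2\phi_\nu\le1$, then $\nu G\sigma^2(V_k)\le(34H)^2$ for all $k\le J$.

*Proof.* On good states let $g_k=r+\gamma\bar PV_k-V_k$. We claim that, for $1\le k\le J$,

$$g_k\le\bar g:=\frac8{\sqrt N}\sum_{j=1}^J\sigma(V_j)+\frac{8H}N.$$

If $\Delta_k(s)<R_k$, then $V_k(s)\ge Q_k(s,\pi^*(s);\Delta_k)$. The claim follows from (4), (9), $\xi\le2/\sqrt N$ and $\sigma(\Delta_k)\le\sigma(V_k)+\sigma(V_{k-1})$.

Suppose instead that $\Delta_k(s)=R_k$. For $k=1$ we have $g_1(s)\le1+\gamma H-H=0$. For $k>1$ we have $g_k(s)\le g_{k-1}(s)$, because $\gamma\bar P\Delta_k\le R_k$. This proves the claim by induction.

Thus Lemma 5 applies to $W=H-V_k$, with $\beta=1+\bar g$ on good states and $\beta=H$ on bad states. Let $Y=\max_k\nu G\sigma^2(V_k)$. By Cauchy–Schwarz,

$$Y\le4H\big(2H+8J\sqrt{\phi_\nu Y}+8H\phi_\nu\big)\le40H^2+32H\sqrt Y.$$

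Hence $\sqrt Y\le34H$. ∎

#### 4) Progress in one round

Set $\beta_0=r$. For $k\ge1$, set

$$\beta_k=3\Big(\sigma(V_{k-1})+\frac H{\sqrt N}\Big)\xi+\frac{2\sigma(W_{k-1})+2\sigma(W_k)}{\sqrt N}+\frac{2R_k}N.$$

Write $e_k(\nu)=\nu G\beta_k$, so that $e_0(\nu)\le H$.

**Lemma 7.** Suppose that $W_{j-1}\le R_j$ for $1\le j\le k$. Then $W_k\le G\beta_k$. If also $J^2\phi_\nu\le1$, then

$$e_k(\nu)\le\tfrac14e_{k-1}(\nu)+420\big(H\sqrt{\chi_\nu}+R_k\phi_\nu\big).\tag{10}$$

*Proof.* We first show that

$$W_j\le\beta_j+\gamma\bar PW_j\qquad(0\le j\le k).\tag{11}$$

For $j=0$ this is an equality. For $j\ge1$, we have $W_j(s)=0$ if $s$ is bad or if $\Delta_j(s)=R_j$.

At any other state, $V_j(s)\ge Q_j(s,\pi^*(s);\Delta_j)$. Monotonicity gives $L_x(\Delta_j)\ge L_x(W_{j-1}-W_j)$. With (4) and (9), we obtain at this state

$$V_j\ge r+\gamma\bar P(V_{j-1}+W_{j-1}-W_j)-\beta_j\ge\bar V-\gamma\bar PW_j-\beta_j,$$

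where we used $V_{j-1}+W_{j-1}\ge\bar V$. This proves (11), and hence $W_k\le G\beta_k$.

Now drop $\nu$ from the notation for $e_k,\phi,\chi$. Lemma 6 and Cauchy–Schwarz give

$$\nu G\,\frac{\sigma(V_{k-1})+H/\sqrt N}{\sqrt{n_0u}}\le35H\sqrt\chi .$$

In schedule II, $\xi=2/\sqrt{n_0u}$. In schedule I, the part $1/N$ of $\xi$ adds at most $6H\phi=6R_k\phi$ to $e_k$. In either schedule, the first term of $\beta_k$ therefore contributes at most $210H\sqrt\chi+6R_k\phi$.

For the second term, use $W_k\le W_{k-1}\le R_k$, (11), Lemma 5 and Cauchy–Schwarz. Its contribution is at most

$$4\sqrt{R_k\phi}\,\big(\sqrt{e_{k-1}}+\sqrt{e_k}\big)\le\tfrac18e_{k-1}+\tfrac12e_k+40R_k\phi.$$

The third term contributes $2R_k\phi$. Adding the three bounds and solving for $e_k$ gives (10). ∎

#### 5) Proof of Theorem 1

In both schedules, (7) and $u\ge\mu^*$ give $\chi_\rho\le\alpha^2$.

*Schedule I.* The hypothesis $W_{j-1}\le R_j=H$ always holds. Also $\phi_\rho\le SCH/T=\alpha\le J^{-2}$. So (10) gives

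$$e_k(\rho)\le\tfrac14e_{k-1}(\rho)+840H\alpha\tag{12}$$

in every round.

*Schedule II.* We first apply Lemma 7 with $\nu$ concentrated at a single state $s$. For good $s$ we have $\chi_s\le h(s)\le\alpha$, and for bad $s$ we have $\chi_s=0$. Since $N^2=n_0u$ and $\varepsilon\le1$,

$$\phi_s\le\sqrt{H\chi_s}\le\sqrt{H\alpha}\le\lambda^{-1/2}\le J^{-2}.$$

We claim that $e_{k-1}(s)\le R_k$ for all $s$ and $k$. This holds for $k=1$. If it holds up to $k$, successive applications of Lemma 7 give $W_{j-1}\le R_j$ for $j\le k$. Using $\sqrt H\le R_k$ in (10), we get

$$e_k(s)\le\Big(\frac14+\frac{840}{\sqrt\lambda}\Big)R_k\le\frac{R_k}2\le R_{k+1}.$$

This proves the claim, so Lemma 7 applies in every round and $e_k(\rho)\le H$.

Now take $\nu=\rho$. We have $\phi_\rho\le\sqrt{H\chi_\rho}\le\sqrt H\alpha\le J^{-2}$, and $R_k=\sqrt H$ for $k>J/2$. Thus (12) holds in the last $J/2$ rounds.

In both schedules, $e_J(\rho)\le4^{-J/2}H+1120H\alpha\le1121H\alpha$. By (8) and Lemmas 4 and 7,

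$$\rho V^*-\rho V^{\pi_J}\le H\alpha+\rho W_J\le1122\,\varepsilon/\lambda\le\varepsilon .\qquad∎$$

### B. Optimality and Classical Benchmark

**Theorem 2.** Let $S\ge3$, $A\ge2$, $C\ge4$ and $0<\varepsilon\le H/128$. Suppose that a quantum learner, given $n$ transitions and at most $t$ reads, returns an $\varepsilon$-optimal policy with probability at least $2/3$ on every instance satisfying (1). Then

$$t=\Omega\Big(\frac{\min\{SCH^2,\ S\sqrt{AC}\,H^{3/2}\}}\varepsilon\Big),\qquad n=\Omega\Big(\frac{SCH^3}{\varepsilon^2}\Big).$$

If all reads are classical, then $t=\Omega(SCH^3/\varepsilon^2)$. These bounds hold even when $r$ and $\rho$ are known.

#### 1) Hard environments

Put

$$M=S-2,\qquad A'=\min\{A,\lfloor CH/4\rfloor\}\ge2,\qquad p=\frac1{MCH},\qquad\eta=\frac{128\varepsilon}H\le1.$$

There are $M$ decision states with reward zero, and $\rho$ is uniform on them. Two absorbing states, $+$ and $-$, have rewards one and zero.

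For each $z\in[A']^M$, we specify $\mu$ and $P$ through the distribution of one buffer entry. In the table, $i\in[M]$ and $a\in[A']$.

| Entry $(s,a,s')$ | Probability |
|---|---|
| $(i,a,+)$ | $p$ |
| $(i,a,-)$ with $a\ne z_i$ | $p$ |
| $(i,z_i,-)$ | $(1-\eta)p$ |
| $(-,1,-)$ | $1/4$ |
| $F:=(+,1,+)$ | $3/4-2MA'p+M\eta p$ |

The last probability is at least $1/4+M\eta p$. Actions $a>A'$ lead from decision states to $-$.

Action $z_i$ reaches $+$ with probability $1/(2-\eta)\ge1/2+\eta/4$. Every other action does so with probability at most $1/2$, and therefore loses at least $\gamma H\eta/4\ge16\varepsilon$.

Take $\pi^*(i)=z_i$ and $\pi^*(\pm)=1$. Condition (1) holds, because $d^*(i)=Cp\le C\mu^*(i)$ and $d^*(\pm)\le1\le C/4$.

Draw $z$ and $i$ uniformly. Obtain $z'$ by replacing $z_i$ with a uniformly chosen different action in $[A']$. Let the learner guess $z_i$ by sampling an action at $i$ from its output policy. On instance $z$, the guess equals $z_i$ with probability at least $\frac23\cdot\frac{15}{16}=\frac58$. By symmetry, on instance $z'$ it equals $z_i$ with probability at most $\frac38$. The two experiments are thus distinguished with a gap of at least $1/4$.

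#### 2) Coherent reads

Given $(z,z')$, couple the two buffers $B$ and $B'$ independently at each position $j$:

- With probability $\eta p$, let $(B_j,B_j')=((i,z_i',-),F)$. Call this event $E_j$.
- With probability $\eta p$, let $(B_j,B_j')=(F,(i,z_i,-))$.
- Otherwise let $B_j=B_j'$, distributed according to the common part of the two laws.

Given $z$, the buffer $B$ is independent of $(i,z_i')$. The entry $B_j$ is compatible with $E_j$ for at most one of the $M(A'-1)$ values of this pair. Consequently,

$$\Pr(E_j\mid z,B)\le\frac\eta{M(A'-1)},\qquad\Pr(E_j\mid z,z',B')\le\frac{\eta p}{\Pr(F)}\le4\eta p.\tag{13}$$

Defer all measurements, and let $\psi_B$ be the learner's current state on buffer $B$. Let $\Pi_j$ project onto read index $j$. The quantity $\Phi=\mathbb E\,\mathrm{Re}\langle\psi_B|\psi_{B'}\rangle$ starts at one and is changed only by reads. One read changes it by at most

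$$2\,\mathbb E\sum_j\mathbf 1[B_j\ne B_j']\,\|\Pi_j\psi_B\|\,\|\Pi_j\psi_{B'}\|.$$

The two kinds of disagreement contribute equally by symmetry. By Cauchy–Schwarz and (13), this expression is at most

$$4\Big(\mathbb E\sum_j\mathbf 1_{E_j}\|\Pi_j\psi_B\|^2\Big)^{1/2}\Big(\mathbb E\sum_j\mathbf 1_{E_j}\|\Pi_j\psi_{B'}\|^2\Big)^{1/2}\le8\eta\sqrt{\frac p{M(A'-1)}}.$$

At the end, the gap of $1/4$ forces $\mathbb E\|\psi_B-\psi_{B'}\|\ge1/4$. Hence $1-\Phi=\frac12\mathbb E\|\psi_B-\psi_{B'}\|^2\ge1/32$, and

$$t\ge\frac{M\sqrt{(A'-1)CH}}{256\,\eta}.$$

Since $A'-1\ge\min\{A,CH\}/16$, this is the first bound. It holds for every buffer size.

#### 3) Stored transitions and classical reads

The laws of one entry under $z$ and $z'$ have Hellinger affinity $1-p(1-\sqrt{1-\eta})^2\ge1-p\eta^2$. The laws of $n$ entries therefore have total variation distance at most $\sqrt{2np\eta^2}$. The output of any learner is a randomized function of its buffer, so the gap of $1/4$ requires

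$$n\ge\frac1{32p\eta^2}=\Omega\Big(\frac{SCH^3}{\varepsilon^2}\Big).$$

With classical reads, each newly read position supplies a fresh independent entry. The learner can then be simulated from $t$ entries, and the same bound applies to $t$. ∎

### C. Interpretation and Limitations

For the question raised in [1], the two theorems give different answers for the two resources. No VQC, re-uploading scheme or optimizer reduces the worst-case number of recorded transitions by more than logarithmic factors. This is compatible with the CartPole experiments, which compare particular models on one task.

The number of reads can be reduced. Up to logarithms, coherent BCQQ saves a factor $H/\varepsilon$ over every learner with classical reads, including the original BCQQ. For $\varepsilon\le1$ and $A\le CH$, the saving grows to $\sqrt{C/A}\,H^{3/2}/\varepsilon$.

These results concern finite MDPs and count reads only. Coherent reads require a quantum-accessible memory, into which the buffer must first be loaded, and we claim no saving in gate count. For $\varepsilon>1$ and $A<CH$, our upper and lower bounds do not match in general. We report no experiments.

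## VI. Conclusion

We introduced coherent BCQQ, which combines a batch constraint, logarithmically many quantum Bellman backups and small classical models. It learns an $\varepsilon$-optimal policy from a buffer of near-minimal size, with a number of reads that scales as $1/\varepsilon$ instead of $1/\varepsilon^2$. When $\varepsilon\le1$ or $A\ge CH$, this number matches our lower bound in all parameters up to logarithms. The remaining range, and an extension to continuous states with variational function approximators, are open.
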